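\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Observation,sibling=theorem]{observation}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=definition]{remark}

\newcommand{\gcmp}{\textup{GCMP}}
\newcommand{\gcmpone}{\textup{GCMP1}}
\newcommand{\FPT}{\textup{\textsf{FPT}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\opt}{\mathrm{opt}}

\title{Minimizing Energy in Coordinated Motion Planning:\\
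Short Proofs of Fixed-Parameter Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In coordinated motion planning, $k$ robots move on a graph without colliding,
some of them must reach given destinations, and the energy, that is, the total
distance traveled, is to be minimized. Deligkas, Eiben, Ganian, Kanj and Ramanujan
(ICALP 2024) gave three fixed-parameter algorithms for this problem: an
approximation with additive error $\Oh(k^5)$, an exact algorithm for a single
robot with a destination, both parameterized by $k$, and an exact algorithm
parameterized by $k$ and the treewidth.

We give short, self-contained proofs of all three results. Long paths of degree-2
vertices are shortened once and for all, and the places where robots can pass each
other are treated as single vertices of unlimited capacity. No classification of
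vertices and no guessing is then needed. The first two algorithms become the same
shortest-path search, and the third is a routine dynamic program.
\end{abstract}

\section{Introduction}

Robots that share a workspace get in each other's way, so their paths have to be
planned together. The quality of a joint plan is usually measured by its duration
or by its \emph{energy}, the distance covered by all robots combined. This paper
is about energy.

In the standard discrete model the workspace is a graph. Each of $k$ robots stands
on a vertex and may cross one edge per time step, and no two robots may use the
same vertex or edge at once. In \textsc{Generalized Coordinated Motion Planning}
(\gcmp), some robots have destinations and the rest are movable obstacles. The
case with exactly one destination is called \gcmpone. The problem is \NP-hard both
when all robots have destinations~\cite{RW90} and when only one
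does~\cite{PRST94}, which makes $k$ a natural parameter.

Eiben, Ganian and Kanj~\cite{EGK23} obtained a fixed-parameter (\FPT) algorithm
for full grids. Deligkas, Eiben, Ganian, Kanj and Ramanujan~\cite{DEGKR24} then
went beyond grids with Theorems~\ref{thm:one}--\ref{thm:apx} below. Their proof
sorts the vertices into ``nice'' ones and four further types by a long case
analysis. It then guesses, type by type, how the robots on long degree-2 paths
begin and end their routes, and so reduces an instance to many simpler ones. We
know of no other proof, and the recent algorithm for discretized
polygons~\cite{DEGK26} invokes these results as they stand.

\paragraph{Contribution.}
We give a much shorter proof of the two main theorems of~\cite{DEGKR24} and of the
approximation theorem on which they rest. Throughout, $n$ is the number of
vertices.

\begin{restatable}{theorem}{thmone}\label{thm:one}
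\gcmpone\ can be solved in time $k^{\Oh(k^4)}\cdot n^{\Oh(1)}$.
\end{restatable}

\begin{restatable}{theorem}{thmtw}\label{thm:tw}
On graphs of treewidth $\omega$, \gcmp\ can be solved in time
$f(k,\omega)\cdot n^{\Oh(1)}$ for a computable function $f$.
\end{restatable}

\begin{restatable}{theorem}{thmapx}\label{thm:apx}
Given an instance of \gcmp, in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$ one can find a
schedule whose energy exceeds the optimum by $\Oh(k^5)$, or decide that no
schedule exists.
\end{restatable}

Three changes account for the saving. First, we shorten all long degree-2 paths at
the outset, without changing the optimum (Lemma~\ref{lem:shorten}). This removes
the guessing. Second, in the shortened graph one centroid argument replaces the
classification of vertices (Lemma~\ref{lem:region}). Third, we edit schedules in a
relaxed model in which the edits cannot cause collisions, and return to the real
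model by a single lemma (Lemma~\ref{lem:lift}). The only external result we use is
the computation of tree decompositions.

The short route also lowers the additive error to $\Oh(k^4)$
(Remark~\ref{rem:four}). It has one cost. We bound the number of visits to a vertex
by $k^{\Oh(k)}$, where~\cite{DEGKR24} gives $\Oh(k^5)$, so our function $f$ in
Theorem~\ref{thm:tw} is doubly rather than singly exponential in $k$. We do not
revisit the auxiliary reduction of~\cite{DEGKR24}, which our proof bypasses, or
the separate results there on parameterizing by the energy.

\paragraph{Further Related Work.}
Several of our ingredients come from~\cite{DEGKR24}: havens and the three-legged
structure inside them, keeping a robot in a haven between its first and last
visit, discarding most neighbors of a high-degree vertex, searching a
configuration graph, and basing a dynamic program on a bound on visits. That robots
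need not stop in the middle of a long path is used there for one of the four
types, and shortening such paths is a familiar step (cf.\ the sliding model
of~\cite{EGKR25}). Exchanging two robots at a junction and then undoing the
preparatory moves is classical in pebble motion~\cite{KMS84,AMPP99,LB11}.
Remembering only the relative order of time stamps is the usual way to handle
temporal constraints on graphs of bounded treewidth; see~\cite{BD13}.

For unbounded $k$, feasibility can be tested in linear time~\cite{YR14}, whereas
minimizing energy is \NP-hard already on trees~\cite{Geft26}. Parameterizing only
by the number of robots with destinations is studied in~\cite{DEGKLR25}.

\section{Notation and Problem Definition}\label{sec:prelim}

Input graphs are finite, simple and undirected. For $U\subseteq V(G)$, we write
$\partial U$ for the set of vertices of $U$ that have a neighbor outside $U$. For
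parameterized complexity and tree decompositions we refer to~\cite{CFK15}.

\paragraph{Treewidth.}
A rooted tree decomposition is \emph{nice} if the root and the leaves have empty
bags and each non-leaf node is of one of four kinds. It \emph{introduces} a
vertex, \emph{forgets} a vertex, \emph{introduces an edge} whose ends are in its
bag, or \emph{joins} two children with the same bag as its own. Every edge is
introduced exactly once.

\begin{proposition}[{\cite{Kor21} and \cite[Section~7.3]{CFK15}}]\label{prop:td}
Given a graph of treewidth $\omega$, a nice tree decomposition of width at most
$2\omega+1$ with $n^{\Oh(1)}$ nodes can be computed in time
$2^{\Oh(\omega)}\cdot n^{\Oh(1)}$.
\end{proposition}

\paragraph{Problem Definition.}
The $k$ robots have distinct starting vertices and are split into sets $\M$ and
$\F$. The robots in $\M$ have distinct destinations, and those in $\F$ are
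\emph{free}. Starting vertices and destinations are called \emph{terminals}.

A \emph{configuration} places the robots on distinct vertices. In a \emph{step}
from one configuration to the next, each robot waits or makes a \emph{move} along
an edge, and no two robots cross the same edge. A \emph{schedule} is a sequence of
steps from the starting configuration to one in which all robots of $\M$ are on
their destinations. Its energy, or \emph{cost}, is its number of moves.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{\gcmp}\\
\emph{Input:} A graph $G$, a set $\M\cup\F$ of $k$ robots as above, and an integer
$\ell$.\\
\emph{Problem:} Does some schedule have cost at most $\ell$?}}
\end{center}

\gcmpone\ is the case $|\M|=1$. We write $\opt$ for the minimum cost of a schedule.
Components of $G$ can be handled separately, and one robot just needs a shortest
path, so we assume that $G$ is connected and $k\ge2$. Our preprocessing creates
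edges with positive integer weights. A move then costs the weight of its edge.

The moves of one step form disjoint directed paths and cycles, and a path can be
executed one robot at a time, front first. Thus every schedule can be made
\emph{serial} without changing the walk of any robot: each step is either a
\emph{single move} or a \emph{rotation} of the robots on one fully occupied cycle.
Such a cycle has at most $k$ vertices.

\section{An Additive Approximation for \gcmp\ in \FPT\ Time}\label{sec:apx}

This section proves Theorem~\ref{thm:apx} and develops the tools for the other two
theorems. Informally, a haven is a small subgraph in which robots can be reordered
at will. Once long degree-2 paths are shortened, the terminals lie in a small
region that can be left only through havens. A robot with business outside the
region can wait in a haven and make its trip while all others stand still. So we
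lose little by allowing only one robot outside at a time, and then there are few
enough configurations to search them all.

\paragraph{Shortening Paths.}
Call a vertex \emph{plain} if it has degree $2$ and is not a terminal.

\begin{lemma}\label{lem:shorten}
Let $u_{-2k},\dots,u_{2k}$ be a path of plain vertices. Obtain $G'$ by replacing
$u_0$ and its two edges with an edge $u_{-1}u_1$ that carries their total weight.
Then every schedule in $G'$ translates into one of equal cost in $G$, and some
optimal schedule in $G$, if there is one, arises in this way.
\end{lemma}

\begin{proof}
In both graphs, a cycle that meets the path contains all of it and is too long for
a rotation. In a serial schedule for $G'$ we can therefore replace each move along
the new edge by two consecutive moves through $u_0$.

Now take an optimal serial schedule in $G$. Say that a robot \emph{turns} at a
vertex if it moves there and then either never moves again or next moves back to
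where it came from. We claim that no robot turns at $u_i$ with $|i|\le k$. Suppose
that $R_0$ does, coming from $u_{i+1}$, say. If $R_0$ stays on $u_i$ for good, it
is free, as $u_i$ is not a terminal. So if nobody entered $u_{i+1}$ during the
stay of $R_0$ on $u_i$, then $R_0$ could wait on $u_{i+1}$ instead and save one or
two moves. Hence some robot $R_1$ enters $u_{i+1}$ during this stay. It comes from
$u_{i+2}$ and cannot pass $R_0$, so it turns at $u_{i+1}$, and its stay there lies
within the stay of $R_0$. Repeating the argument yields $k+1$ robots standing on
$u_i,\dots,u_{i+k}$ at the same time, which is absurd.

Consider a moment at which a robot $R_0$ has just moved to $u_0$, say from
$u_{-1}$. Let $R_0,\dots,R_j$ occupy $u_0,\dots,u_j$, with $u_{j+1}$ empty; here
$j<k$. As $R_0$ does not turn, its next move is to $u_1$. Before that, $R_1$ must
leave, necessarily to $u_2$, and so on: the next move of each $R_i$ is to
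$u_{i+1}$. Until $R_i$ makes this move nobody enters $u_{i+1}$, since they would
have to turn there. We may therefore bring these moves forward. We perform those
of $R_j,\dots,R_1$, in this order, just before $R_0$ enters $u_0$, and that of
$R_0$ just after. The schedule is still optimal, and $R_0$ now passes $u_0$ in two
consecutive steps. Treating all visits to $u_0$ in chronological order gives the
translation of a schedule in $G'$.
\end{proof}

As $G$ is connected and has a terminal, its plain vertices induce a disjoint union
of paths. In each of them with more than $4k$ vertices, we apply
Lemma~\ref{lem:shorten} to the $(2k+1)$-st vertex until $4k$ vertices remain. The
result is a minor of the input graph, so the treewidth does not grow. \emph{For the
rest of the paper, $G$ is this weighted graph.} It has two properties:
\begin{enumerate}
\item[(P1)] every path of plain vertices has at most $4k$ vertices;
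\item[(P2)] every \emph{heavy} edge, meaning one of weight above $1$, is the middle
edge of a path of $4k$ plain vertices.
\end{enumerate}

\paragraph{Finding Havens.}
The following is a variant of the nice vertices and havens of~\cite{DEGKR24}.

\begin{definition}[Tripods and Havens]
A \emph{tripod} with \emph{center} $w$ is a subtree of $G$ made of an edge $wx$ and
two trees with $k$ edges each, its \emph{arms}, such that any two of these three
parts share exactly the vertex $w$. A \emph{haven} is a connected subgraph of $G$
that contains a tripod and has no heavy edge.
\end{definition}

A tripod lies within $k$ edges of a vertex of degree at least $3$. By (P2) it has
no heavy edge, so it is itself a haven, with $2k+2$ vertices.

\begin{lemma}\label{lem:region}
Given a vertex set $X$ that contains all terminals, we can compute in polynomial
time a set $U\supseteq X$ with $|U|\le 33k|X|$, together with a tripod centered at
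each vertex of $\partial U$.
\end{lemma}

\begin{proof}
We first show that, given a subtree $T$ of $G$ with at least $33k$ edges and at
most one terminal, we can find a tripod centered at a non-leaf vertex of $T$.

Split $T$ into subtrees $A$ and $B$ that share only one vertex $w$ and have at
least $11k$ edges each. (At a centroid, every branch has at most two thirds of the
edges. Take one branch with at least a third, or else collect branches until a
third is reached.) While $w$ has degree $2$ in $G$, transfer the edge of $B$ at $w$
to $A$ and let $w$ be its other end. The degree-2 vertices met in this way form a
path with at most one terminal, so by (P1) there are at most $8k+1$ of them. We
thus end with $\deg_G(w)\ge3$ and at least $2k$ edges in each of $A$ and $B$.

If $w$ has a neighbor outside $A\cup B$, call it $x$. Otherwise one of the two
trees, say $A$, contains two neighbors of $w$. Replace $A$ by a spanning tree of
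$G[V(A)]$ that uses the edges from $w$ to both. Delete the smaller of the two
branches starting with these edges, and let $x$ be the neighbor of $w$ that was in
it. At least $k$ edges of $A$ remain. In both cases, pruning $A$ and $B$ to $k$
edges each and adding $wx$ gives a tripod.

To compute $U$, keep a set $Q$ of vertices for which a tripod is known, initially
empty. Grow disjoint trees, one rooted at each vertex of $X$, by attaching new
vertices to tree vertices outside $Q$ for as long as possible. If every tree has
fewer than $33k$ edges, let $U$ be the set of all their vertices. Then
$\partial U\subseteq Q$ by maximality. Otherwise a large tree yields a tripod whose
center has a child and so is not in $Q$. Add this center to $Q$ and start again.
This happens at most $n$ times.
\end{proof}

\paragraph{Using Havens.}
We first reorder robots within one haven.

\begin{lemma}\label{lem:haven}
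Let $H$ be a haven with $h$ vertices. With $\Oh(kh)$ single moves inside $H$ we can
\begin{enumerate}
\item[(a)] bring the robots in $H$, in some order, onto any given subset of $V(H)$
of the right size;
\item[(b)] exchange any two robots in $H$, with all others ending where they began.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a path in $H$ from an occupied vertex $y$ outside the given set to an
empty vertex $z$ in it. Move the last robot on the path to $z$, and each earlier
one to the place just left by the robot ahead. In fewer than $h$ moves this
replaces $y$ by $z$ in the occupied set. Repeat at most $k$ times.

(b) Take a tripod in $H$ with center $w$, edge $wx$ and arms $A,B$. Order the $k$
vertices of each arm other than $w$ by nondecreasing depth. An arm then serves as a
stack: $i$ robots occupy its last $i$ vertices, and a push from $w$ or a pop to $w$
takes at most $k$ moves over empty vertices. By (a), put all robots of $H$ on stack
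$A$. Transfer them one by one to $B$, except that the first of our two robots goes
to $x$, and stop when the second is on top of $A$. Now move the second from $A$ to
$B$, the first from $x$ to $A$, and the second from $B$ to $x$. This exchanges the
two. Finally, undo all moves made before the exchange, with their roles swapped.
\end{proof}

Since $h>k$, it follows that $\Oh(kh)$ moves suffice to vacate a given vertex of
$H$, or to bring a given robot in $H$ to it. Using (a) once and (b) at most $k$
times, $\Oh(k^2h)$ moves suffice to reach any arrangement of the robots in $H$.

\begin{definition}[Relaxed Schedules]
Let $\HH$ be a family of vertex-disjoint havens. Contract each of them to one
vertex, which stands for all terminals in it, and delete loops. A \emph{relaxed
schedule} is a schedule in this multigraph, except that any number of robots may
share a haven or an edge incident with one. It is \emph{direct} if no robot returns
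to a haven it has left.
\end{definition}

Every schedule \emph{projects} to a relaxed one by omitting the moves between
vertices of the same haven. The point of the relaxation is that \emph{a robot
waiting in a haven is in nobody's way}. We may thus let a robot wait in a haven
instead of making a closed walk from it, and we may stop a free robot in a haven
for good. Relaxed schedules can be made serial as before, and with rotations that
avoid all havens: a cycle through a haven can be executed one robot at a time,
beginning with a robot that enters the haven. For relaxed schedules, ``serial''
includes this condition.

\begin{lemma}\label{lem:lift}
If the havens in $\HH$ have $h$ vertices in total, then every direct serial relaxed
schedule can be turned into a serial schedule by inserting $\Oh(k^2h)$ moves inside
the havens.
\end{lemma}

\begin{proof}
Follow the relaxed schedule from the starting configuration. Before a single move
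along an edge $yz$ of $G$, bring the moving robot to $y$ if $y$ is in a haven, and
vacate $z$ if $z$ is in a haven. At the end, rearrange each haven so that its
robots from $\M$ are on their destinations. A haven $H$ is entered at most $k$
times and left at most $k$ times. By Lemma~\ref{lem:haven}, it receives
$\Oh(k^2|V(H)|)$ moves.
\end{proof}

The next consequence drives both exact algorithms.

\begin{corollary}\label{cor:tripod}
There is a positive integer $b=\Oh(k^3)$, computable from $k$, such that for every
tripod $H$ and every optimal schedule:
\begin{enumerate}
\item[(a)] each robot makes at most $b$ moves between its first and last visit to
$H$;
\item[(b)] each free robot makes at most $b$ moves after its first visit to $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Project the schedule with $\HH=\{H\}$. Let every robot wait in $H$ from its first
visit to its last, and for good if it is free. This removes all the moves in
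question and leaves a direct relaxed schedule. Make it serial and apply
Lemma~\ref{lem:lift}, which adds moves of total cost at most some $b=\Oh(k^3)$. By
optimality, at most $b$ moves were removed.
\end{proof}

\paragraph{The Algorithm.}
For a vertex set $Z$ containing all terminals, call a serial schedule
\emph{$Z$-confined} if at most one robot is outside $Z$ at any time.

\begin{observation}\label{obs:search}
A cheapest $Z$-confined schedule, if there is one, can be found in time
$|Z|^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{observation}

\begin{proof}
At most $kn|Z|^{k-1}$ configurations are allowed. Each admits at most $kn$ single
moves and $k^{\Oh(k)}$ rotations, and $k\le|Z|$. Run Dijkstra's algorithm on them.
\end{proof}

\thmapx*

\begin{proof}
Apply Lemma~\ref{lem:region} to the terminals to get $U$ with $|U|=\Oh(k^2)$. Let
$\HH$ consist of the components of the union of the tripods centered on
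$\partial U$. These are disjoint havens with $\Oh(k^3)$ vertices in total. Let $Z$
consist of $U$ and the vertices of these havens, so that every edge leaving $Z$
starts in a haven. We output a cheapest $Z$-confined schedule. It remains to show
that, if any schedule exists, there is a $Z$-confined one of cost
$\opt+\Oh(k^5)$.

Project an optimal schedule, replace closed walks from havens by waiting until it
is direct, and make it serial. A \emph{trip} is the part of a robot's walk from a
move that leaves $Z$ to the next move that enters $Z$. It starts and ends in havens.
A robot that leaves $Z$ and never returns is free, and we stop it in the haven
instead. Rotations avoid havens, so each lies entirely inside or entirely outside
$Z$.

Remove the moves of all trips, and reinsert each trip as a block of consecutive
single moves at the time at which it used to start. During such a block all other
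robots are in $Z$, so the way is clear. Afterwards the robot waits in a haven until
its next move is due. We obtain a direct serial relaxed schedule of cost at most
$\opt$ with at most one robot outside $Z$ at any time. Lemma~\ref{lem:lift} turns
it into a schedule by adding $\Oh(k^5)$ moves of unit cost, all inside $Z$.
\end{proof}

\begin{remark}\label{rem:four}
A thriftier choice of $\HH$ gives error $\Oh(k^4)$. By construction, $G[U]$ has at
most $2k$ components. No plain vertex is in $\partial U$, so each heavy edge of
$G[U]$ brings its $4k$ plain vertices into $U$. Hence there are $\Oh(k)$ such
edges, and deleting them cuts $G[U]$ into $\Oh(k)$ pieces. Take every piece that
meets $\partial U$, together with one tripod centered in it. The components of the
union are disjoint havens that cover $\partial U$ and have $\Oh(k^2)$ vertices in
total. The rest of the proof is unchanged.
\end{remark}

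\section{An \FPT\ Algorithm for \gcmpone\ by the Same Search}\label{sec:one}

With a single destination, the search of Observation~\ref{obs:search} becomes exact
once $Z$ is large enough to hold the free robots.

\thmone*

\begin{proof}
Let $b$ be as in Corollary~\ref{cor:tripod} and put $D=k(b+1)+1\ge 2k+1$. Order the
neighbors of each vertex arbitrarily. Call a move from $u$ \emph{early} if it goes
to one of the first $D$ neighbors of $u$, and \emph{late} otherwise. Apply
Lemma~\ref{lem:region} to the terminals to get $U$, and let $Z$ be the set of
vertices reachable from $U$ by at most $b$ early moves. Then
$|Z|\le|U|(D+1)^b=k^{\Oh(k^3)}$. By Observation~\ref{obs:search}, it suffices to
show that some optimal schedule is $Z$-confined whenever a schedule exists.

Choose an optimal schedule with the fewest late moves by free robots, and suppose
that a free robot $R$ makes a late move from $u$. Then $\deg(u)>D$. For any robot
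that visits a neighbor of $u$, take a star with center $u$ and $2k+1$ leaves that
includes the first and the last neighbor it visits. This star is a tripod, so by
Corollary~\ref{cor:tripod}(a) the robot visits at most $b+1$ neighbors of $u$.
Hence one of the first $D$ neighbors of $u$ is never occupied. Let $R$ move there
instead and stop. By (P2) all edges at $u$ have weight $1$, so the schedule remains
optimal, contradicting its choice.

Thus free robots make only early moves. Each starts in $U$ and can leave it only
from the center of a tripod. By Corollary~\ref{cor:tripod}(b) it makes at most $b$
moves from then on, so it stays in $Z$. Only the robot in $\M$ can leave $Z$, and
the serial form of the schedule is $Z$-confined.
\end{proof}

\section{An \FPT\ Algorithm for \gcmp\ on Bounded Treewidth}\label{sec:tw}

We show that an optimal schedule uses each vertex a bounded number of times, and
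that being a schedule can be checked one vertex at a time. Dynamic programming does
the rest.

\subsection{Bounding Visits and Checking Locally}

\begin{lemma}\label{lem:visits}
There is an integer $c=k^{\Oh(k)}$, computable from $k$, such that in every optimal
serial schedule at most $c$ moves start or end at any given vertex $v$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:region} to the terminals and $v$ to get $U\ni v$ with
$|U|=\Oh(k^2)$. Call a step \emph{crossing} if some robot enters or leaves $U$ in
it. Such a step contains a move to or from a vertex of $\partial U$. By
Corollary~\ref{cor:tripod}(a), each robot makes at most $b+2$ moves to or from each
of these vertices. So there are $\Oh(k^6)$ crossing steps.

Every other step lies entirely inside or entirely outside $U$. During a period
without crossing steps, the steps inside $U$ never bring the robots in $U$ back to
an earlier arrangement. Otherwise we could delete the inside steps in between,
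without affecting the outside ones. Hence each such period has at most $|U|^k$
steps inside $U$. In total $k^{\Oh(k)}$ steps involve $v$, each with at most two
moves at $v$.
\end{proof}

\begin{definition}[Timed Moves]
A \emph{timed move} is a tuple $(R,y,z,\tau)$, where $R$ is a robot, $yz\in E(G)$
and $\tau\in\mathbb{Q}$. It causes two \emph{events} at time $\tau$: a departure of
$R$ at $y$ and an arrival of $R$ at $z$. Given a finite set of timed moves, go
through the events at a vertex $v$ by time, departures first in case of ties,
starting from the initial occupant of $v$, if any. We call $v$ \emph{consistent} if
every departure is by the current occupant, every arrival finds $v$ empty, and, if
$v$ is the destination of a robot, that robot is the final occupant.
\end{definition}

\begin{observation}\label{obs:local}
A finite set of timed moves, grouped into steps by time, is a schedule if and only
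if all vertices are consistent and no edge carries two moves at the same time.
\end{observation}

\begin{proof}
Necessity is clear. For sufficiency, assume inductively that just before time
$\tau$ the current occupants form a configuration. By consistency, each move at
time $\tau$ is made by the robot standing at its start, and no robot makes two of
them. Each move ends at a vertex that is empty or just vacated, and no two end at
the same vertex. So these moves form a step, after which the occupants again form a
configuration. The last one puts the robots of $\M$ on their destinations.
\end{proof}

\subsection{The Dynamic Program}

\thmtw*

\begin{proof}
Take the nice tree decomposition of Proposition~\ref{prop:td} and the bound $c$ of
Lemma~\ref{lem:visits}. A \emph{partial solution} at a node $t$ is a set of timed
moves on the edges introduced at or below $t$ such that no edge carries two
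simultaneous moves, every vertex has at most $c$ events, and every vertex forgotten
at or below $t$ is consistent. By Observation~\ref{obs:local} and
Lemma~\ref{lem:visits}, the minimum cost of a partial solution at the root is
$\opt$, and there is none if no schedule exists.

The \emph{signature} of a partial solution lists its events at the vertices of the
bag. For each it records the vertex, the robot, whether it is an arrival, and the
rank of its time among the times of these events. There are $\Oh(c\omega)$ such
events, and hence $(ck\omega)^{\Oh(c\omega)}$ signatures. For each node and
signature we compute the minimum cost of a partial solution, bottom-up, always
keeping the cheapest candidate.

\emph{Leaf and introduce-vertex nodes.} A leaf has only the empty signature, at
cost $0$. Introducing a vertex leaves the table unchanged.

\emph{Forget nodes.} All edges at the forgotten vertex $v$ have been introduced, and
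the signature tells whether $v$ is consistent. Keep the signatures in which it is,
delete the events at $v$, and recompute the ranks.

\emph{Join nodes.} Take one signature from each child and merge their time orders
in all possible ways, ties allowed. Each merge with at most $c$ events per vertex
is a candidate, at the sum of the two costs. No partial solution at $t$ is missed,
because it splits by edges into partial solutions at the children. Conversely,
partial solutions at the two children use disjoint edges, and only bag vertices can
have events in both. Applying an increasing bijection of $\mathbb{Q}$ to the times
of a partial solution preserves its validity, signature and cost. By such retiming
we can realize any merged order, and the union is then a partial solution at $t$.

\emph{Introduce-edge nodes.} Proceed as at a join node, where the second table
lists all sequences of at most $c$ moves along the new edge at distinct times.

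The running time is $(ck\omega)^{\Oh(c\omega)}\cdot n^{\Oh(1)}$, and an optimal
schedule is recovered by tracing back through the tables.
\end{proof}

\section{Conclusion}

The three algorithms rest on the same facts: long degree-2 paths can be shortened,
the terminals then lie in a small region whose exits are centers of tripods, and a
robot can wait in a haven at small cost. We close with two questions.

\begin{enumerate}
\item Is \gcmp\ fixed-parameter tractable in $k$ alone, on planar or on general
graphs? This question from~\cite{DEGKR24} is, to our knowledge, still open;
see~\cite{DEGK26} for recent progress.
\item The error in Theorem~\ref{thm:apx} comes entirely from
Lemma~\ref{lem:lift}. How far below $k^4$ can it be pushed in time
$k^{\Oh(k)}\cdot n^{\Oh(1)}$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMPP99}
V.~Auletta, A.~Monti, M.~Parente, and P.~Persiano.
A linear-time algorithm for the feasibility of pebble motion on trees.
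\emph{Algorithmica}, 23(3):223--245, 1999.

\bibitem{BD13}
M.~Bodirsky and V.~Dalmau.
Datalog and constraint satisfaction with infinite templates.
\emph{J. Comput. Syst. Sci.}, 79(1):79--100, 2013.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DEGK26}
A.~Deligkas, E.~Eiben, R.~Ganian, and I.~Kanj.
Coordinated motion planning is FPT on discretized simple polygons.
In \emph{ICALP 2026}. arXiv:2605.07570.

\bibitem{DEGKLR25}
A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, D.~Leko, and M.~S. Ramanujan.
Routing few robots in a crowded network.
In \emph{WADS 2025}, LIPIcs 349, article 20.

\bibitem{DEGKR24}
A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan.
Parameterized algorithms for coordinated motion planning: Minimizing energy.
In \emph{ICALP 2024}, LIPIcs 297, 53:1--53:18. Full version: arXiv:2404.15950.

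\bibitem{EGK23}
E.~Eiben, R.~Ganian, and I.~Kanj.
The parameterized complexity of coordinated motion planning.
In \emph{SoCG 2023}, article 28. arXiv:2312.07144.

\bibitem{EGKR25}
E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan.
A minor-testing approach for coordinated motion planning with sliding robots.
In \emph{SoCG 2025}, LIPIcs 332, article 44.

\bibitem{Geft26}
T.~Geft.
Hardness of multi-agent path finding on trees: A unified approach.
In \emph{ESA 2026}. arXiv:2606.06686.

\bibitem{Kor21}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{FOCS 2021}, 184--192.

\bibitem{KMS84}
D.~Kornhauser, G.~Miller, and P.~Spirakis.
Coordinating pebble motion on graphs, the diameter of permutation groups, and
applications. In \emph{FOCS 1984}, 241--250.

\bibitem{LB11}
R.~Luna and K.~E. Bekris.
Push and swap: Fast cooperative path-finding with completeness guarantees.
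In \emph{IJCAI 2011}, 294--300.

\bibitem{PRST94}
C.~H. Papadimitriou, P.~Raghavan, M.~Sudan, and H.~Tamaki.
Motion planning on a graph. In \emph{FOCS 1994}, 511--520.

\bibitem{RW90}
D.~Ratner and M.~Warmuth.
The $(n^2-1)$-puzzle and related relocation problems.
\emph{J. Symbolic Comput.}, 10(2):111--137, 1990.

\bibitem{YR14}
J.~Yu and D.~Rus.
Pebble motion on graphs with rotations: Efficient feasibility tests and planning
algorithms. In \emph{WAFR 2014}, 729--746.

\end{thebibliography}

\end{document}
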